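# Canonical bases and the parameters of KLR-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every wild quiver whose underlying graph is not a tree, the parameters at which the simple modules of the KLR-algebra fail to give the dual canonical basis are dense in the parameter space.

## 0. Introduction and notation

A KLR-algebra depends on a symmetric Cartan matrix and on a family of polynomials $Q_{ij}(u,v)$. Varagnolo–Vasserot [VV] and Rouquier [R2] proved the Khovanov–Lauda conjecture [KL] when $Q_{ij}$ is a power of $u-v$, up to sign: the indecomposable projective modules give the canonical basis, and the simple modules give its dual. The subject of this paper is what happens when the roots of $Q_{ij}$ move.

Let $\Gamma$ be a connected quiver with set of arrows $H$. Over $\mathbb C$ the possible families $Q$ are parametrized by the torus $T=(\mathbb C^\times)^H$, and the algebra of [VV] sits at the point $1$. Call $t\in T$ *exceptional* if the irreducible characters at $t$ differ from those at $1$. A tree has no exceptional parameter. We prove that if $\Gamma$ is neither a tree nor a cycle, then the exceptional parameters are dense in $T$ for the usual topology (Theorem 4.1). In particular they accumulate at $1$, and every open subset of $T$ carries infinitely many different families of irreducible characters.

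The proof rests on a formula valid for all quivers (Theorem 2.4). It says that certain words occur in a certain simple module exactly when the trace of $t$ on a space of semi-invariants of $\Gamma$ is nonzero. We then locate the zeros of these traces by potential theory.

Here is the earlier work. Kashiwara [K] proved that a generic parameter is not exceptional. For cycles, Murata [M] showed that the imaginary strata are governed by a Hecke algebra whose parameter is read from $Q$, so that roots of unity play a special role. At $t=1$ the Schubert calculus in Theorem 2.4 is due to Derksen, Schofield and Weyman [DSW], and we follow their method. Detecting the failure of a character formula by an intersection number is an idea of Williamson [W]. The trees of words in Section 3.4 come from Reineke's cells [Re]. The normal family argument is modelled on Sokal's work on chromatic roots [So].

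Our result is narrower than a character formula. It does not compute the characters at exceptional parameters, it does not decide whether a given parameter is exceptional, and it leaves the cycles aside.

We now fix the notation. The vertex set is $I=\{1,\dots,n\}$. An arrow $h$ goes from $h'$ to $h''$, and we assume that $h'<h''$. The Euler form is
$$\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-\sum_h\alpha_{h'}\beta_{h''}.$$
For $t\in T$ we write $t^k=(t_h^k)$. Put $\mathcal Z=\mathbb Z[t_h^{\pm1};h\in H]$, with the involution $\bar t_h=t_h^{-1}$. An element $A\in\mathcal Z$ is *coherent* if $A$ or $-A$ is a sum of monomials $a_1+\dots+a_d$, repetitions being allowed. In that case we define $\operatorname{Sym}^NA\in\mathcal Z$ by
$$\sum_{N\geqslant0}z^N\operatorname{Sym}^NA=\prod_{l=1}^d(1-a_lz)^{-1}.$$

## 1. Reminder on KLR-algebras and quivers

This section collects the known facts that we use.

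**1.1. The algebras $R_\nu(t)$.** For $t\in T$ and $i<j$ set
$$Q_{ij}(u,v)=Q_{ji}(v,u)=\prod_{h:i\to j}(u-t_hv),\qquad Q_{ii}=0.$$
For $\nu\in\mathbb NI$ let $I^\nu$ be the set of words of weight $\nu$. Let $R_\nu(t)$ be the graded $\mathbb C$-algebra attached to $Q$ in [R1, def. 3.2.1]. It is generated by idempotents $1_{\mathbf i}$ with $\mathbf i\in I^\nu$, by dots, and by crossings $\tau_l$.

Multiplying $Q_{ij}$ and $Q_{ji}$ by a nonzero scalar amounts to rescaling the crossings. Hence every complex KLR-algebra with this Cartan matrix is some $R_\nu(t)$. For the same reason, renumbering the vertices only replaces some of the $t_h$ by their inverses. If $\Gamma$ is a tree, rescaling the dots identifies $R_\nu(t)$ with $R_\nu(1)$.

Let $\mathbf i_\nu=1^{\nu_1}2^{\nu_2}\cdots n^{\nu_n}$ be the increasing word. By the basis theorem [R1, thm. 3.7], the algebra $1_{\mathbf i_\nu}R_\nu(t)1_{\mathbf i_\nu}$ is a tensor product of nil-Hecke rings.

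**1.2. Polynomial representations.** Put $S=\mathbb C[x_{i,a};\,i\in I,\ 1\leqslant a\leqslant\nu_i]$. Choose polynomials $P_{ij}$, for $i\neq j$, with $Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$. By [R1, prop. 3.12] the algebra $R_\nu(t)$ acts on $\bigoplus_{\mathbf i}S\,1_{\mathbf i}$ as follows.

- The dot on the $a$-th occurrence of $i$ acts by $x_{i,a}$.
- The crossing of two adjacent occurrences of $i$ acts by the Demazure operator in their two variables.
- If the $a$-th occurrence of $i$ is followed by the $b$-th occurrence of $j\neq i$, their crossing takes $f1_{\mathbf i}$ to $P_{ij}(x_{i,a},x_{j,b})f\,1_{\mathbf i'}$, where $\mathbf i'$ is the word with these two letters swapped.

**1.3. Exceptional parameters.** The character of a finite-dimensional module $L$ is the function $\mathbf i\mapsto\dim1_{\mathbf i}L$. Let $\operatorname{Irr}_\nu(t)$ be the set of characters of the simple graded $R_\nu(t)$-modules. The parameter $t$ is *exceptional* if $\operatorname{Irr}_\nu(t)\neq\operatorname{Irr}_\nu(1)$ for some $\nu$.

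Suppose that the Khovanov–Lauda conjecture holds at $t$. Then the irreducible characters record the coefficients of the canonical basis in the monomials $\theta_{\mathbf i}$, specialized at $q=1$. By [VV, thm. 4.5] this is the case at $t=1$. So the conjecture fails at every exceptional parameter.

**1.4. Semi-invariants.** Let $W$ be an $I$-graded space of dimension $\beta$. Put $E_W=\bigoplus_h\operatorname{Hom}(W_{h'},W_{h''})$ and $G_W=\prod_iGL(W_i)$. For $\alpha\in\mathbb NI$ set
$$\sigma_i=\alpha_i-\sum_{h''=i}\alpha_{h'}.$$
Let $SI(\alpha,\beta)\subset\mathbb C[E_W]$ be the isotypic component of the character $\prod_i\det_{W_i}^{\sigma_i}$. The torus $T$ rescales the arrows, and we put
$$\chi_{\alpha,\beta}(t)=\operatorname{tr}\bigl(t,SI(\alpha,\beta)\bigr).$$
Thus a function of multidegree $d\in\mathbb N^H$ contributes $t^{-d}$.

If $\langle\alpha,\beta\rangle=0$, each representation $V$ of dimension $\alpha$ gives an element $c^V\in SI(\alpha,\beta)$. It vanishes at $x$ if and only if $\operatorname{Hom}(V,x)\neq0$, see [Sc].

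**1.5. Exceptional sequences.** A representation $X$ is *exceptional* if $\operatorname{End}X=\mathbb C$ and $\operatorname{Ext}^1(X,X)=0$. A sequence of exceptional representations is *exceptional* if $\operatorname{Hom}$ and $\operatorname{Ext}^1$ vanish from each term to all earlier terms. An exceptional pair $(X,Y)$ is *orthogonal* if $\operatorname{Hom}(X,Y)=0$. We use three facts from [CB], [Ri].

- For an exceptional pair $(X,Y)$, one of $\operatorname{Hom}(X,Y)$ and $\operatorname{Ext}^1(X,Y)$ is zero.
- Two adjacent terms $(X,Y)$ of an exceptional sequence may be replaced by $(L_XY,X)$ or by $(Y,R_YX)$. These *mutations* are given by kernels, cokernels or universal extensions built from the canonical maps.
- Every exceptional pair becomes orthogonal after finitely many mutations.

We call a representation *graded* if it has a $\mathbb Z^H$-grading in which the arrow $h$ has as degree the $h$-th basis vector. It then has a graded dimension $[X]\in\mathcal Z^I$. For graded $X$ and $Y$, the standard resolution gives
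$$\operatorname{ch}\operatorname{Hom}(X,Y)-\operatorname{ch}\operatorname{Ext}^1(X,Y)=\langle[X],[Y]\rangle_t,$$
where
$$\langle x,y\rangle_t=\sum_i\bar x_iy_i-\sum_ht_h^{-1}\bar x_{h'}y_{h''}.$$

Let $(X,Y)$ be a graded exceptional pair and put $P=\langle[X],[Y]\rangle_t$. Then $P$ is coherent. The canonical maps are homogeneous, so the mutations are graded and
$$[L_XY]=\pm([Y]-P[X]),\qquad [R_YX]=\pm([X]-\bar P[Y]).\tag{1.1}$$
Hence a mutation of the pair replaces $P$ by $\pm\bar P$.

## 2. Words in a simple module

In this section we construct a simple module $L_\nu(t)$ and decide which words with two increasing blocks occur in it.

**2.1. The module $L_\nu(t)$.** An *inversion* of $\mathbf i$ is a pair formed by an occurrence of $j$, say the $b$-th, and a later occurrence of some $i<j$, say the $a$-th. Let $\operatorname{eu}_{\mathbf i}\in S$ be the product of $Q_{ij}(x_{i,a},x_{j,b})$ over all inversions.

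Let $F^+$ be the representation of Section 1.2 with $P_{ij}=1$ for $i<j$. Let $F^-$ be the one with $P_{ij}=1$ for $i>j$. In $F^+$, a crossing that creates an inversion has the factor $1$, and a crossing that removes one has the corresponding factor $Q_{ij}$. In $F^-$ the two roles are exchanged. Moreover $\operatorname{eu}_{\mathbf i}$ is symmetric in the variables of two adjacent equal letters. Therefore
$$\Phi:F^+\to F^-,\qquad f1_{\mathbf i}\mapsto\operatorname{eu}_{\mathbf i}f\,1_{\mathbf i}$$
is a module homomorphism. It is homogeneous if we shift the summand $S1_{\mathbf i}$ of $F^\pm$ by plus or minus the polynomial degree of $\operatorname{eu}_{\mathbf i}$.

Let $C$ be the quotient of $S$ by the ideal generated by the $\prod_i\mathfrak S_{\nu_i}$-invariants without constant term. The modules $F^\pm$ have quotients $M^\pm=\bigoplus_{\mathbf i}C1_{\mathbf i}$. Define $L_\nu(t)$ as the image of the induced map $M^+\to M^-$. Thus
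$$1_{\mathbf i}L_\nu(t)=\operatorname{eu}_{\mathbf i}\,C.\tag{2.1}$$

**2.2. Proposition.** *The module $L_\nu(t)$ is simple. Up to a shift, it is the only simple graded module in which the word $\mathbf i_\nu$ occurs.*

*Proof.* The space $1_{\mathbf i_\nu}L_\nu(t)=C$ is the unique simple graded module, up to a shift, over the tensor product of nil-Hecke rings.

Every word is obtained from $\mathbf i_\nu$ by crossings that create inversions. So $M^+$, and hence $L_\nu(t)$, is generated by its $\mathbf i_\nu$-component. The reverse crossings act injectively in $M^-$. So every nonzero submodule of $M^-$ has a nonzero $\mathbf i_\nu$-component. These two facts prove simplicity.

Uniqueness follows because the simple modules not killed by an idempotent $e\in R$ correspond bijectively to the simple $eRe$-modules. ∎

**2.3. Words with two blocks.** Assume that $\nu=\alpha+\beta$ and $\langle\alpha,\beta\rangle=0$. Put $\mathbf i=\mathbf i_\beta\mathbf i_\alpha$. Write $-z_{i,1},\dots,-z_{i,\beta_i}$ for the variables of colour $i$ in the first block, and $y_{i,1},\dots,y_{i,\alpha_i}$ for those in the second block. Then
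$$\operatorname{eu}_{\mathbf i}=\prod_h\ \prod_{a\leqslant\alpha_{h'}}\ \prod_{b\leqslant\beta_{h''}}(y_{h',a}+t_hz_{h'',b}).$$

This element lies in the subring of $C$ invariant under $\prod_i(\mathfrak S_{\alpha_i}\times\mathfrak S_{\beta_i})$. That subring is the cohomology of a product of Grassmannians, of dimension $\sum_i\alpha_i\beta_i$. Since $\langle\alpha,\beta\rangle=0$, the element $\operatorname{eu}_{\mathbf i}$ has top degree in it. Let $[\mathrm{pt}]=\prod_{i,b}z_{i,b}^{\alpha_i}\neq0$ be the class of a point.

**2.4. Theorem.** *In the ring $C$ we have*
$$\operatorname{eu}_{\mathbf i}=\Bigl(\prod_ht_h^{\alpha_{h'}\beta_{h''}}\Bigr)\,\chi_{\alpha,\beta}(t)\,[\mathrm{pt}].$$
*In particular, the word $\mathbf i_\beta\mathbf i_\alpha$ occurs in $L_{\alpha+\beta}(t)$ if and only if $\chi_{\alpha,\beta}(t)\neq0$.*

*Proof.* Let $s_\kappa$ be the Schur polynomials and $\kappa'$ the transposed partition. In $C$ we have $\prod_a(1+y_{i,a}u)\prod_b(1-z_{i,b}u)=1$. Hence $s_{\kappa'}(y_i)=s_\kappa(z_i)$.

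For each $h$ let $\kappa_h$ run over the partitions with at most $\beta_{h''}$ rows and at most $\alpha_{h'}$ columns. Let $\hat\kappa_h$ be the complement of $\kappa_h$ in this rectangle. The dual Cauchy formula gives
$$\operatorname{eu}_{\mathbf i}=\sum_{(\kappa_h)}\ \prod_ht_h^{\alpha_{h'}\beta_{h''}-|\kappa_h|}\,s_{\kappa_h}(z_{h'})\,s_{\hat\kappa_h}(z_{h''}).$$

View a symmetric polynomial in $z_i$ as a character of $GL(W_i)$, where $\dim W=\beta$. In top degree, the coefficient of $[\mathrm{pt}]$ is the multiplicity of $\prod_i\det_{W_i}^{\alpha_i}$. Further, $s_{\hat\kappa_h}(z_{h''})$ is the character of $S^{\kappa_h}W_{h''}^*\otimes\det^{\alpha_{h'}}$. So the product of Schur polynomials attached to $(\kappa_h)$ equals $[\mathrm{pt}]$ times the multiplicity of $\prod_i\det_{W_i}^{\sigma_i}$ in
$$\bigotimes_hS^{\kappa_h}W_{h'}\otimes S^{\kappa_h}W_{h''}^*.\tag{2.2}$$

By the Cauchy formula, $\mathbb C[E_W]$ is the sum of the modules (2.2) over all families $(\kappa_h)$, with no bound on the columns. The summand (2.2) has multidegree $(|\kappa_h|)$. It remains to check that a family with nonzero multiplicity satisfies the bound on the columns.

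We use induction on $i=h'$. The bound holds for the arrows ending at $i$, since they start at smaller vertices. So
$$\bigotimes_{h''=i}\bigl(S^{\kappa_h}W_i^*\otimes{\det}^{\alpha_{h'}}\bigr)\otimes\bigotimes_{h'=i}S^{\kappa_h}W_i$$
is a tensor product of polynomial representations containing $\det^{\alpha_i}$. By the Littlewood–Richardson rule, each $\kappa_h$ with $h'=i$ has at most $\alpha_i$ columns.

The last assertion follows from (2.1). ∎

**2.5. Corollary.** *If $\langle\alpha,\beta\rangle=0$ and $SI(\alpha,\beta)\neq0$, then every zero of $\chi_{\alpha,\beta}$ is exceptional.*

*Proof.* Put $\nu=\alpha+\beta$. If $\operatorname{Irr}_\nu(t)=\operatorname{Irr}_\nu(1)$, then $L_\nu(t)$ and $L_\nu(1)$ have the same character by Proposition 2.2. The word $\mathbf i_\beta\mathbf i_\alpha$ occurs in $L_\nu(1)$, because $\chi_{\alpha,\beta}(1)=\dim SI(\alpha,\beta)>0$. So $\chi_{\alpha,\beta}(t)\neq0$. ∎

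**2.6. Example.** Take two vertices and three arrows, with $\alpha=(1,2)$ and $\beta=(1,1)$. Then $\chi_{\alpha,\beta}=t_1^{-1}+t_2^{-1}+t_3^{-1}$. So the conjecture fails for $Q_{12}=(u-v)^2(u+v/2)$, in weight $(2,3)$.

## 3. Two families of semi-invariants

The first family below serves for quivers with at least three vertices, the second for quivers with two vertices.

**3.1. Lemma.** *Let $(E_1,E_2)$ be a graded orthogonal exceptional pair with $A=\operatorname{Ext}^1(E_1,E_2)\neq0$. Put*
$$\beta=\dim E_1+\dim E_2,\qquad\alpha=\dim E_1+(\dim A-1)\dim E_2.$$
*Then $\langle\alpha,\beta\rangle=0$, and $\chi_{N\alpha,\beta}$ is a monomial times $\operatorname{Sym}^N(\operatorname{ch}A)$.*

*Proof.* We have $\langle\alpha,\dim E_1\rangle=1$ and $\langle\alpha,\dim E_2\rangle=-1$, whence the first claim.

Let $x\in E_W$ be the point $E_1\oplus E_2$. Lift $A$ to a graded subspace of $\bigoplus_h\operatorname{Hom}(E_{1,h'},E_{2,h''})$. The normal space to the orbit of $x$ is $\operatorname{Ext}^1(x,x)=A$. Hence $G_W\cdot(x+A)$ is dense in $E_W$, and restriction to $x+A$ is injective on $SI(N\alpha,\beta)$. Acting by scalars on $E_1$ shows that the image consists of forms of degree $N$ on $A$.

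For a hyperplane $A_0\subset A$, consider the universal extension
$$0\to E_2\otimes A_0^*\to V\to E_1\to0.$$
It has dimension $\alpha$. The long exact sequences give
$$\operatorname{Hom}(V,E_1)=\mathbb C,\qquad\operatorname{Hom}(V,E_2)=0,\qquad\operatorname{Ext}^1(V,E_2)=A/A_0.$$
So $\operatorname{Hom}(V,x+\xi)\neq0$ if and only if $\xi\in A_0$. Thus $c^V$ restricts to a linear form with kernel $A_0$. Products of such forms span all forms of degree $N$.

Finally, the grading gives a homomorphism $\rho:T\to G_W$ such that $\rho(t)^{-1}t$ fixes $x$. This element acts on the linear forms on $A$ with character $\operatorname{ch}A$. On $SI(N\alpha,\beta)$ it differs from $t$ by a monomial. ∎

**3.2. Proposition.** *Assume that $n\geqslant3$ and that $\Gamma$ is neither a tree nor a cycle. After renumbering the vertices, there are $B\in\mathcal Z$ and coherent elements $A_m\in\mathcal Z$, $m\geqslant0$, with the following properties.*

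*(a) $B$ is a sum of at least three distinct monomials.*

*(b) $A_0\neq0$ and $A_{m+1}+A_{m-1}=(B\bar B-2)A_m$.*

*(c) For each $m$ with $A_m\neq0$, either the zeros of all $\operatorname{Sym}^NA_m$ are exceptional, or the zeros of all $\operatorname{Sym}^N\bar A_m$ are exceptional.*

*Proof.* First we find a graded exceptional sequence $(Y,X_0,X_1)$ such that $\langle[Y],[X_0]\rangle_t\neq0$ and $B=-\langle[X_0],[X_1]\rangle_t$ satisfies (a). Let $S_i$ be the simple representation at $i$.

Suppose that two vertices are joined by at least three arrows. One of them is adjacent to a third vertex. Number the vertices so that $1$ is adjacent to $2$ and there are at least three arrows $2\to3$. Take the sequence $(S_1,S_2,S_3)$.

Otherwise choose a shortest cycle, a double edge counting as a cycle of length two. It is a full subquiver and it is not the whole of $\Gamma$. Number it so that its arrows are $1\to2\to\cdots\to r$ and $1\to r$, and so that $r$ is adjacent to a further vertex $p=r+1$.

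Let $E$ be the indecomposable representation of dimension one at each of $1,\dots,r-1$ and zero elsewhere. We grade $E$ and $S_r$ using only the arrows of the cycle. The pair $(E,S_r)$ is exceptional, and $b=-\langle[E],[S_r]\rangle_t$ is a sum of two distinct monomials. By (1.1), two right mutations give an exceptional pair $(Y,X_0)$ with
$$[Y]=[E]+\bar b[S_r],\qquad[X_0]=b[E]+(b\bar b-1)[S_r],\qquad\langle[Y],[X_0]\rangle_t=\pm b.$$
Each coordinate of $[X_0]$ is a sum of distinct monomials in the variables of the cycle, and the $r$-th coordinate has three terms. Take $X_1=S_p$. Then
$$B=\sum_{h''=p}t_h^{-1}\,\overline{[X_0]_{h'}}$$
satisfies (a).

In both cases put $X_{m+2}=R_{X_{m+1}}X_m$. Each sequence $(Y,X_m,X_{m+1})$ is exceptional. By (1.1) we can choose signs $x_m=\pm[X_m]$ such that $P_m=\langle x_m,x_{m+1}\rangle_t$ is $B$ for even $m$ and $\bar B$ for odd $m$, and such that
$$x_{m+2}+x_m=\bar P_m\,x_{m+1}.$$
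It follows that $x_{m+2}+x_{m-2}=(B\bar B-2)x_m$. So $A_m=\langle[Y],x_{2m}\rangle_t$ is coherent and satisfies (b).

By Section 1.5, the pair $(Y,X_{2m})$ mutates to an orthogonal pair whose space of extensions has character $\pm A_m$ or $\pm\bar A_m$. Now (c) follows from Lemma 3.1 and Corollary 2.5. ∎

**3.3. Two vertices.** In the rest of this section $n=2$, and the arrows are numbered $1,\dots,a$ with $a\geqslant3$. For $k\geqslant1$ put
$$\beta=(k+1,k),\qquad\alpha=(k,\,ak-k-1).$$
Then $\sigma=(k,-k-1)$ and $\langle\alpha,\beta\rangle=0$.

**3.4. Trees of words.** Consider strings $u$ in the letters $2,\dots,a$. Put $s_j=t_j/t_1$, and let $s^u$ be the product of the $s_j$ over the letters of $u$.

A *tree* is a set $\mathcal S$ of $k$ nonempty strings such that $ju\in\mathcal S$ implies $u\in\mathcal S\cup\{\emptyset\}$. Its *boundary* $\partial\mathcal S$ is the set of strings $ju\notin\mathcal S$ with $u\in\mathcal S\cup\{\emptyset\}$. Put
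$$m_{\mathcal S}=t_1^{k(k+1)}\prod_{u\in\mathcal S}s^u,\qquad T_{\mathcal S}=\{t\in T;\ |s^v|<|s^w|\ \text{ for all } v\in\mathcal S,\ w\in\partial\mathcal S\}.$$
The set $T_{\mathcal S}$ is open, and it is connected if it is not empty.

**3.5. Lemma.** *Assume that $T_{\mathcal S}\neq\emptyset$. There is an integer $N_0\geqslant1$ such that, as $N\to\infty$ through the multiples of $N_0$, the functions $m_{\mathcal S}^N\,\chi_{N\alpha,\beta}$ converge on $T_{\mathcal S}$ to a nonzero holomorphic function.*

*Proof.* Give $W_1$ a basis $(e_u)$ indexed by $\mathcal S\cup\{\emptyset\}$, and $W_2$ a basis $(f_u)$ indexed by $\mathcal S$. Let $\Sigma\subset E_W$ be the affine space of the $x$ such that
$$x_1e_\emptyset=0,\qquad x_1e_u=f_u\ \ (u\in\mathcal S),\qquad x_je_u=f_{ju}\ \ (ju\in\mathcal S).$$
Its coordinates $y_{w,v}$ are defined by $x_je_u=\sum_vy_{ju,v}f_v$ for $ju\in\partial\mathcal S$. Let $x^0$ be its origin.

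The set $G_W\cdot\Sigma$ contains a neighbourhood of $x^0$. Indeed, for $x$ near $x^0$ choose a vector $e'_\emptyset\in\ker x_1$ near $e_\emptyset$, and a right inverse $\iota$ of $x_1$ near the map $f_u\mapsto e_u$. Define inductively $f'_{ju}=x_je'_u$ and $e'_{ju}=\iota f'_{ju}$. These vectors form bases, in which $x$ belongs to $\Sigma$. Hence restriction embeds $SI(N\alpha,\beta)$ in $\mathbb C[\Sigma]$. Call its image $V_N$.

Let $\rho(t)\in G_W$ multiply $e_u$ by $(s^u)^{-1}$ and $f_u$ by $(t_1s^u)^{-1}$. Then $\rho(t)t$ preserves $\Sigma$ and multiplies $y_{w,v}$ by $s^w/s^v$. Computing the determinants of $\rho(t)$, we find that $m_{\mathcal S}^N\,\chi_{N\alpha,\beta}$ is the character of $V_N$, where the function $y_{w,v}$ has weight $s^v/s^w$.

Next we check that $x^0$ is semistable. Let $U\subsetneq W_1$ be a subspace. We claim that $\sum_jx^0_jU$ has dimension at least $\dim U$. This is clear if $e_\emptyset\notin U$. If $e_\emptyset\in U$ and the claim fails, then $x_j^0U\subset x_1^0U$ for all $j$. By induction on the length of $u$ this forces $e_u\in U$ for all $u$, which is absurd.

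By King's criterion [Ki], some $D\in SI(N_0\alpha,\beta)$ does not vanish at $x^0$. We may take $D$ homogeneous for $T$. Its restriction to $\Sigma$ then has trivial weight. All the weights $s^v/s^w$ have modulus less than $1$ on $T_{\mathcal S}$, so this restriction is a nonzero constant.

Therefore $1\in V_{N_0}\subset V_{2N_0}\subset\cdots$. The characters of these spaces increase coefficientwise, have constant term $1$, and are dominated by $\prod_{w,v}(1-s^v/s^w)^{-1}$. This series converges absolutely and locally uniformly on $T_{\mathcal S}$. The lemma follows. ∎

## 4. Density of the exceptional parameters

We can now state and prove the main result. A cycle means a quiver of type $A_r^{(1)}$ with $r\geqslant1$.

**4.1. Theorem.** *Let $\Gamma$ be a connected quiver without loops which is neither a tree nor a cycle. Every nonempty open subset of $T$ contains a zero of some nonzero $\chi_{\alpha,\beta}$ with $\langle\alpha,\beta\rangle=0$. In particular the exceptional parameters are dense in $T$.*

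**4.2. Corollary.** *Every nonempty open subset of $T$ contains infinitely many points with algebraic coordinates whose families of irreducible characters are pairwise different.*

Harmonic functions on $T$ are understood in the coordinates $\log t_h$. If $f$ is holomorphic without zeros, then $\log|f|$ is harmonic.

**4.3. Lemma.** *Let $u$ and $u_1,u_2,\dots$ be harmonic on a connected open set $U$, with the $u_m$ uniformly bounded above. If $u_m\to u$ at each point of a set whose closure has nonempty interior, then $u_m\to u$ everywhere on $U$.*

*Proof.* By Harnack's principle, every subsequence has a further subsequence converging locally uniformly to a harmonic function. The limit agrees with $u$ on an open set, hence on $U$. ∎

The next statement is proved in Section 4.8.

**4.4. Proposition.** *Let $B$ and the coherent elements $A_m$ satisfy conditions (a) and (b) of Proposition 3.2. Let $U\subset T$ be open and nonempty. For every large enough $m$ there is an $N$ such that $\operatorname{Sym}^NA_m$ has a zero in $U$.*

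**4.5. Proof of Theorem 4.1.** Let $U\subset T$ be open and nonempty.

Assume first that $n\geqslant3$. Take $B$ and $(A_m)$ from Proposition 3.2. The sequence $(\bar A_m)$ also satisfies (b). By Proposition 4.4, for large $m$ both some $\operatorname{Sym}^NA_m$ and some $\operatorname{Sym}^{N'}\bar A_m$ have a zero in $U$. By the proof of Proposition 3.2(c), one of these two polynomials is a monomial multiple of a nonzero $\chi_{\alpha,\beta}$ with $\langle\alpha,\beta\rangle=0$.

Now assume that $n=2$, so that there are $a\geqslant3$ arrows. Shrink $U$ and renumber the arrows so that $U$ is connected and relatively compact, and so that $c_j=\log|s_j|>0$ on $U$ for all $j\geqslant2$.

Choose $t^0\in U$ at which $pc_2=qc_3$ for coprime positive integers $p,q$, and at which $c_3,\dots,c_a$ are linearly independent over $\mathbb Q$. At $t^0$ the only strings $u$ with $\log|s^u|=pc_2$ are $2^p$ and $3^q$. Let $\mathcal S_0$ be the finite set of nonempty strings with $\log|s^u|<pc_2$ at $t^0$. Then
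$$\mathcal S'=\mathcal S_0\cup\{2^p\},\qquad\mathcal S''=\mathcal S_0\cup\{3^q\}$$
are trees with the same number $k$ of elements. The points near $t^0$ with $pc_2<qc_3$ lie in $T_{\mathcal S'}$, and those with $pc_2>qc_3$ lie in $T_{\mathcal S''}$.

Take $\alpha,\beta$ as in Section 3.3. Let $N$ run over the common multiples of the two integers given by Lemma 3.5. Suppose that no $\chi_{N\alpha,\beta}$ vanishes on $U$. Then the functions
$$u_N=N^{-1}\log|\chi_{N\alpha,\beta}|$$
are harmonic on $U$. They are uniformly bounded above, because $SI(N\alpha,\beta)$ consists of polynomials of degree $Nk(k+1)$ on a fixed space.

By Lemma 3.5 they tend to $-\log|m_{\mathcal S'}|$ on a dense subset of $U\cap T_{\mathcal S'}$, and to $-\log|m_{\mathcal S''}|$ on a dense subset of $U\cap T_{\mathcal S''}$. By Lemma 4.3 we get $|m_{\mathcal S'}|=|m_{\mathcal S''}|$ on $U$. This is false, because $m_{\mathcal S'}/m_{\mathcal S''}=s_2^p/s_3^q$.

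The last assertion of the theorem follows from Corollary 2.5. ∎

**4.6. Proof of Corollary 4.2.** Suppose that we have chosen points $t^{(1)},\dots,t^{(r)}\in U$ and nonzero traces $\chi_1,\dots,\chi_r$ with $\chi_l(t^{(l)})=0$. Apply Theorem 4.1 to the open subset of $U$ where $\chi_1\cdots\chi_r\neq0$. We get a trace $\chi_{r+1}$ and a zero $t^{(r+1)}$ of it in this subset. We may take this zero algebraic, since algebraic points are dense in a hypersurface defined over $\mathbb Q$.

For $l<l'$ the trace $\chi_l$ vanishes at $t^{(l)}$ and not at $t^{(l')}$. By Proposition 2.2 and Theorem 2.4, the irreducible characters at these two points differ. ∎

**4.7. Remarks.** (a) In a fixed weight $\nu$ only finitely many traces $\chi_{\alpha,\beta}$ occur, and none of the nonzero ones vanishes at $1$. So the zeros approach $1$ only as $\nu$ grows.

(b) For a cycle, the orthogonal pairs have spaces of extensions of dimension at most two. The zeros given by Lemma 3.1 then occur only where the product of the parameters around the cycle, taken with orientation, is a root of unity. This is why the method does not apply to cycles.

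**4.8. Proof of Proposition 4.4.** We shall find a sequence $\operatorname{Sym}^NA_m$ that is small on one part of $U$ and large at another point, in a way that Lemma 4.3 forbids for functions without zeros.

*Step 1: normalization.* Pick $t^0\in U$ such that the numbers $\log|t_h^0|$ are linearly independent over $\mathbb Q$. Order the monomials by their degree $\deg\mu=\log|\mu(t^0)|$. The degree of a polynomial is that of its top monomial, and $\deg0=-\infty$.

Put $Z=B\bar B-2$. By (a), it has nonnegative coefficients and a nonzero constant term. Its top monomial $w$ has coefficient $1$ and positive degree, and its bottom monomial is $w^{-1}$.

The element
$$\Delta=A_{m+1}^2-ZA_mA_{m+1}+A_m^2$$
does not depend on $m$. It is nonzero, because $A_0(1)\neq0$ and the integer $Z(1)^2-4$ is not a square. So $\deg A_m$ does not tend to $-\infty$. After shifting the index $m$ we may therefore assume that $\deg A_1>\deg A_0-\deg w$.

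Let $c\,\mu_1$ be the top term of $A_1$. Changing all signs if necessary, we assume that $c>0$. Put $\hat A_m=A_m/(\mu_1w^{m-1})$, so that
$$\hat A_{m+1}=(Z/w)\hat A_m-w^{-2}\hat A_{m-1}.$$
Let $\mu$ be the second largest monomial of $Z/w$, and let $c'>0$ be its coefficient. We have $\deg\mu\geqslant-\deg w$. Shrink $U$ to a small ball around $t^0$ on which, for some $\theta<1$:

- the monomials other than $1$ in $Z/w$ and $\hat A_1$, and all monomials of $A_0/(\mu_1w)$, have modulus at most $\theta$;
- $\mu$ has larger modulus than every monomial of $Z/w$ other than $1$ and $\mu$.

By induction $\hat A_m=c+A'_m$ for $m\geqslant1$, where every monomial of $A'_m$ has modulus at most $\theta$ on $U$. By coherence the coefficients of $A'_m$ are nonnegative. We also have $\hat A_m(1)\leqslant e^{Km}$ for a constant $K$.

Put $p_{m,N}=\operatorname{Sym}^N\hat A_m$. It has the same zeros as $\operatorname{Sym}^NA_m$. On $U$ we have
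$$|p_{m,N}|\leqslant e^{KmN},\tag{4.1}$$
$$\sum_Np_{m,N}(t)z^N=\exp\sum_{k\geqslant1}\hat A_m(t^k)\frac{z^k}k=\frac{e^{\varphi_m(z,t)}}{(1-z)^c},\qquad\varphi_m=\sum_{k\geqslant1}A'_m(t^k)\frac{z^k}k.\tag{4.2}$$

*Step 2: growth rates.* For $t\in T$ write $Z(t)=\lambda+\lambda^{-1}$ with $|\lambda|\geqslant1$, and put $r(t)=|\lambda/w(t)|$. On $U$ define
$$g(t)=\sup_{k\geqslant1}\log r(t^k).$$
As $k\to\infty$ we have $r(t^k)\to1$ uniformly on $U$. For fixed $t\in U$ we have more precisely
$$r(t^k)=\bigl|1+c'\mu(t)^k+o(|\mu(t)|^k)\bigr|.$$
There are infinitely many $k$ with $\operatorname{Re}\mu(t)^k\geqslant|\mu(t)|^k/2$. Hence $g>0$ on $U$. It follows that $g$ is locally the maximum of finitely many functions $\log r(t^k)$, so $g$ is continuous.

The function $g$ is not constant. Otherwise $r$ would be a constant greater than $1$ on an open set where $|w|>1$. There $\lambda$ is holomorphic, so $\lambda/w$ would be locally constant. Then $Z$ would be a linear combination of $w$ and $w^{-1}$, although it has a nonzero constant term.

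We can therefore choose a ball $U_0\subset U$, a point $t^*\in U$, an integer $k_0\geqslant1$ and real numbers $g_0,g_1,g_2$ with
$$0<\sup_{U_0}g<g_0<g_1<g_2<\log r\bigl((t^*)^{k_0}\bigr).$$
Moving $t^*$ slightly, we may assume that $\Delta((t^*)^{k_0})\neq0$. We have
$$A_m=A_1\lambda_m-A_0\lambda_{m-1},\qquad\lambda_m=\lambda^{m-1}+\lambda^{m-3}+\dots+\lambda^{1-m},$$
and $\Delta=(A_1-\lambda A_0)(A_1-\lambda^{-1}A_0)$. So for large $m$ we get
$$|\hat A_m(t^k)|\leqslant e^{mg_0}\quad(t\in U_0,\ k\geqslant1),\qquad|\hat A_m((t^*)^{k_0})|\geqslant e^{mg_2}.\tag{4.3}$$

*Step 3: the estimate on $U_0$.* Let $t\in U_0$ and $|z|\leqslant1+2/m$. Fix a large constant $K'$. In $\varphi_m$, bound the terms with $k\leqslant K'm$ by (4.3), and the others by $|A'_m(t^k)|\leqslant e^{Km}\theta^k$. We get $|\varphi_m|\leqslant M$, with $1\leqslant M=O(me^{mg_0})$.

Write $e^{\varphi_m(z)-\varphi_m(1)}=\sum_j\gamma_j(1-z)^j$. Then $\gamma_0=1$, and Cauchy's estimates for $\varphi_m$ give $\gamma_j=O((mM)^j)$ for $j<c$. Apply the residue theorem to (4.2) on the circle $|z|=1+1/m$. This gives
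$$p_{m,N}(t)=e^{\varphi_m(1,t)}\sum_{j<c}\gamma_j\binom{N+c-1-j}{N}+O\bigl(m^ce^M(1+1/m)^{-N}\bigr).$$
If $N\geqslant e^{mg_1}$ then $mM=o(N)$ as $m\to\infty$, so the term $j=0$ dominates. Therefore
$$\log|p_{m,N}(t)|=o(N)\quad\text{uniformly for } t\in U_0 \text{ and } N\geqslant e^{mg_1}.\tag{4.4}$$

*Step 4: the estimate at $t^*$.* Choose $\varepsilon>0$ with $g_2-k_0\varepsilon>g_1$, and put $R=e^{-\varepsilon m}$. If $F=\sum_{k\geqslant1}F_kz^k$ is holomorphic on $|z|\leqslant R$, Carathéodory's inequality says that
$$|F_k|R^k\leqslant2\max_{|z|=R}\operatorname{Re}F.$$
Apply it to the logarithm of (4.2) at $t^*$, with $k=k_0$. By (4.3), the series (4.2) has modulus at least $e^Y$ at some point of $|z|=R$, where
$$Y=e^{m(g_2-k_0\varepsilon)}/2k_0.$$
Hence there is an $N=N(m)$ such that
$$|p_{m,N}(t^*)|\,R^N\geqslant2^{-N-1}e^Y.$$
By (4.1) this forces $N\geqslant e^{mg_1}$ for large $m$. It also gives
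$$\log|p_{m,N}(t^*)|\geqslant\varepsilon mN/2.\tag{4.5}$$

*Step 5: conclusion.* Suppose that $p_{m,N(m)}$ has no zero in $U$ for infinitely many $m$. For these $m$ the functions
$$u_m=\frac{\log|p_{m,N(m)}|}{mN(m)}$$
are harmonic on $U$, and bounded above by (4.1). By (4.4) they tend to $0$ on $U_0$. By Lemma 4.3 they tend to $0$ at $t^*$. This contradicts (4.5). ∎

## References

[CB] Crawley-Boevey, W., *Exceptional sequences of representations of quivers*, CMS Conf. Proc. 14 (1993), 117–124.

[DSW] Derksen, H., Schofield, A., Weyman, J., *On the number of subrepresentations of a general quiver representation*, arXiv:math/0507393.

[K] Kashiwara, M., *Notes on parameters of quiver Hecke algebras*, arXiv:1204.1776.

[Ki] King, A., *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994), 515–530.

[KL] Khovanov, M., Lauda, A. D., *A diagrammatic approach to categorification of quantum groups I, II*, arXiv:0803.4121, arXiv:0804.2080.

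[M] Murata, H., *Quantum imaginary Schur–Weyl duality*, arXiv:2607.01026.

[R1] Rouquier, R., *2-Kac-Moody algebras*, arXiv:0812.5023.

[R2] Rouquier, R., *Quiver Hecke algebras and 2-Lie algebras*, Algebra Colloq. 19 (2012), 359–410.

[Re] Reineke, M., *Cohomology of noncommutative Hilbert schemes*, Algebr. Represent. Theory 8 (2005), 541–561.

[Ri] Ringel, C. M., *The braid group action on the set of exceptional sequences of a hereditary Artin algebra*, Contemp. Math. 171 (1994), 339–352.

[Sc] Schofield, A., *Semi-invariants of quivers*, J. London Math. Soc. 43 (1991), 385–395.

[So] Sokal, A. D., *Chromatic roots are dense in the whole complex plane*, Combin. Probab. Comput. 13 (2004), 221–261.

[VV] Varagnolo, M., Vasserot, E., *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011), 67–100.

[W] Williamson, G., *Schubert calculus and torsion explosion*, J. Amer. Math. Soc. 30 (2017), 1023–1046.
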